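# The pits effect: an exact spectral criterion and power savings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benatar, Borichev and Sodin proved that the zeros of $\sum\xi(n)z^n/n!$ are equidistributed if $\xi$ is a Wiener sequence with full spectrum. We replace their hypothesis by a necessary and sufficient condition for the underlying growth property, valid for arbitrary sequences. For finitely valued and for integer sequences, the condition reduces to an elementary one. We also count the zeros in sectors with error $O(r^{2/3}\log^2r)$ for the Möbius function and $O(r^{3/4}\log^{1/2}r)$ for the Liouville function. For the Thue–Morse, Rudin–Shapiro and random multiplicative sequences we prove equidistribution at the optimal scale, up to logarithms.

## 1. Introduction

For $\xi\colon\mathbb Z_+\to\mathbb C$ put
$$F(z)=F_\xi(z)=\sum_{n\ge0}\xi(n)\frac{z^n}{n!}.$$
Following [BNS], call $\xi$ an *$L$-sequence* if $F$ is entire and $t^{-1}\log|F(tz)|\to|z|$ in $L^1_{\rm loc}(\mathbb C)$ as $t\to\infty$. The number of zeros with $|z|\le r$ and $\theta_1\le\arg z<\theta_2$ is then
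$$n_F(r;\theta_1,\theta_2)=\frac{\theta_2-\theta_1}{2\pi}\,r+o(r).\tag{1}$$

### Known results

A *Wiener sequence* is one for which all the limits $\lim_N N^{-1}\sum_{n<N}\xi(n)\overline{\xi(n+k)}$ exist. These limits are the Fourier coefficients of its spectral measure.

* Benatar, Borichev and Sodin [BBS1, Theorem 1] proved that a Wiener sequence whose spectral measure has full support is an $L$-sequence. As they note, this misses the heavy-tailed i.i.d. sequences of Kabluchko and Zaporozhets [KZ].
* In [BBS2] the same authors obtained error terms for several specific sequences. These are the best that I know of, and they are tabulated below.
* For the Möbius function $\mu$, the result of [BBS1] was conditional on the binary Chowla conjecture. That conjecture has since been proved by OpenAI [O]; see also [L]. So (1) is now known for $\mu$ and for the Liouville function $\lambda$. I know of no previous power saving in (1) for either function.
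* Hadassi and Sodin [HS] proved that for unimodular $\xi$, either $F$ is an exponential or it has $\gg r$ zeros in $|z|\le r$.

### New results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, with distance $|\phi-\theta|$. For a complex measure $\nu$ on $\mathbb T$, write $\hat\nu(n)=\int e^{-in\phi}\,d\nu(\phi)$, and let $\|\nu\|$ be its total variation. Call $\xi$ *subexponential* if $\limsup|\xi(n)|^{1/n}\le1$. Given $\delta\in(0,1)$, put $W_N=[N,(1+\delta)N]$.

**Definition.** The sequence $\xi$ has a *local gap* if there are $\theta\in\mathbb T$, $\delta\in(0,1)$, $c>0$, an unbounded set of positive integers $N$, and measures $\nu_N$ carried by $\{|\phi-\theta|\ge\delta\}$, such that
$$\|\nu_N\|\le e^{o(N)},\qquad |\xi(n)-\hat\nu_N(n)|\le e^{-cN}\quad(n\in W_N).$$

**Theorem 1.** *A sequence is an $L$-sequence if and only if it is subexponential and has no local gap. These conditions hold in the following cases.*

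(i) *$\xi$ is a Wiener sequence whose spectral measure has full support.*

(ii) *Almost surely, if $(\xi(n))_{n\in\mathbb Z}$ is an ergodic stationary process, $\mathbb E\log^+|\xi(0)|<\infty$, and $\xi(0)$ is not almost surely a function of $\xi(-1),\xi(-2),\dots$*

Case (i) recovers the theorem of [BBS1]. Case (ii) includes all nondegenerate i.i.d. sequences with a logarithmic moment.

Let $S$ be the shift, so that $P(S)\xi(n)=\sum_jp_j\xi(n+j)$ for a polynomial $P=\sum p_jz^j$. Arithmetic functions are extended by $\xi(0)=0$.

**Theorem 2.**

(a) *A finitely valued sequence fails to be an $L$-sequence if and only if there are $q\ge1$ and $\delta>0$ such that, for infinitely many $N$, we have $\xi(n+q)=\xi(n)$ for all $n\in W_N$.*

(b) *A subexponential integer sequence fails to be an $L$-sequence if and only if there are $q\ge1$, $\delta>0$ and integers $k_N=o(N)$ such that, for infinitely many $N$, we have $(S^q-1)^{k_N}\xi=0$ on $W_N$.*

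(c) *A finitely valued multiplicative function fails to be an $L$-sequence if and only if it is eventually periodic or, for some $\delta>0$, it vanishes on infinitely many $W_N$.*

For example, the indicator of the squares is an $L$-sequence, although it has the same spectral measure as the zero sequence. So no condition on the Wiener spectral measure can be necessary and sufficient.

Let $n_F$ also denote the counting measure of the zeros, and let $d\gamma=dr\,d\phi/2\pi$ in polar coordinates. Say that the zeros are *equidistributed at scale $\rho$* if, for all large $R$ and all Borel sets $\Omega\subset\{R\le|z|\le2R\}$,
$$|n_F(\Omega)-\gamma(\Omega)|\le \frac CR\operatorname{area}\{z:\operatorname{dist}(z,\partial\Omega)\le\rho(R)\}.\tag{2}$$
This is the notion of [BBS2], written for dyadic annuli. For the scales below, summing over annuli replaces $o(r)$ in (1) by $O(\rho(r))$, uniformly in the angles.

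**Theorem 3.** *The zeros of $F_\xi$ are equidistributed at the following scales.*

| | Sequence $\xi$ | $\rho(R)$ | Scale in [BBS2] |
|---|---|---|---|
| (a) | $\mu$, $\mu^2$, the indicator of the primes | $R^{2/3}\log^2R$ | $R^{19/21+\varepsilon}$, for $\mu^2$ only |
| (b) | any nonconstant completely multiplicative $\xi\colon\mathbb N\to\{\pm1\}$, such as $\lambda$ | $R^{3/4}\log^{1/2}R$ | none |
| (c) | Rudin–Shapiro | $\sqrt{R\log R}$ | $R^{2/3+\varepsilon}$ |
| (d) | random multiplicative, almost surely | $\sqrt{R\log R}$ | $R^{5/6+\varepsilon}$ |
| (e) | Thue–Morse | $\sqrt R\,\log R$ | $Re^{-c\sqrt{\log R}}$ |

*More generally, (a) holds for every $\{0,\pm1\}$-valued sequence supported on squarefree integers whose support meets $[x,x+Cx^{2/3}]$ for some $C$ and all large $x$.*

In (d), as in [BBS2], $\xi(n)=\prod_{p^a\|n}Y_p^a$, or this function restricted to squarefree $n$. Here the $Y_p$ are i.i.d., symmetric and unimodular. The paper [BBS2] allows more general weights than $1/n!$, which I do not treat.

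Taking $\Omega$ to be a single zero shows that no scale $o(\sqrt R)$ is possible. Hence (c)–(e) are optimal up to logarithms. The exponent $2/3$ is optimal for the general class in (a), as shown in §4.2. I do not claim that it is optimal for $\mu$ itself. No result on Chowla's conjecture is used.

## 2. Proof of Theorem 1

Statements involving $N$ refer to large $N$ in the relevant unbounded set. We may replace $W_N$ by a subinterval of proportional length and rename $N$, $\delta$ and $c$. The norms $\|P\|_1$ and $\|P\|_2$ of a polynomial are those of its coefficient sequence.

### 2.1. Three lemmas

Let $X_t$ be a Poisson variable with mean $t$. We use the standard bounds
$$\mathbb P(X_t\ge t+h)\le e^{-h^2/(2(t+h))},\qquad \mathbb P(X_t\le t-h)\le e^{-h^2/(2t)}.\tag{3}$$

The main tool is a truncation of Borel's integral. It turns smallness of $F$ into a spectral gap with exponentially small error. For subexponential $\xi$ and $0<a<b$, termwise integration gives
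$$G(\phi):=\int_a^bF(te^{i\phi})e^{-t}dt=\sum_{n\ge0}\xi(n)w(n)e^{in\phi},\tag{4}$$
where
$$w(n)=\int_a^b\frac{t^ne^{-t}}{n!}\,dt=1-\mathbb P(X_a>n)-\mathbb P(X_b\le n)\in[0,1].$$

**Lemma 4.** *Let $I\subset\mathbb T$ be open, and suppose that $|F(te^{i\phi})|\le\varepsilon e^t$ for $t\in[a,b]$ and $\phi\in I$. Then $d\nu=G\,1_{\mathbb T\setminus I}\,d\phi/2\pi$ satisfies*
$$\|\nu\|\le(b-a)\max_{a\le|z|\le b}|F(z)|e^{-|z|}$$
*and, for $h>0$,*
$$|\xi(n)-\hat\nu(n)|\le(b-a)\varepsilon+2|\xi(n)|e^{-h^2/(2b)}\qquad(a+h\le n\le b-h).$$

*Proof.* The first bound follows from the definition of $G$. Since $|G|\le(b-a)\varepsilon$ on $I$, formula (4) gives $|\xi(n)w(n)-\hat\nu(n)|\le(b-a)\varepsilon$. By (3), $1-w(n)\le2e^{-h^2/(2b)}$ in the stated range. ∎

**Lemma 5.** *Suppose that sequences $\eta_N$ satisfy $|\eta_N(n)|\le C_\varepsilon e^{\varepsilon(n+N)}$ for every $\varepsilon>0$. Then $|F_{\eta_N}(z)|\le e^{|z|+o(N)}$ for $|z|\le2N$. If also $|\eta_N|\le e^{-cN}$ on $W_N$, then there is $c'>0$ such that $|F_{\eta_N}(z)|\le e^{|z|-c'N}$ for $|z|$ in the middle third of $W_N$.*

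*Proof.* With $t=|z|$ we have $e^{-t}|F_{\eta_N}(z)|\le\mathbb E|\eta_N(X_t)|$. The identity $\mathbb Ee^{\varepsilon X_t}=\exp(t(e^\varepsilon-1))$ gives $\mathbb E|\eta_N(X_t)|^2\le e^{o(N)}$, which proves the first claim. For the second, apply Cauchy–Schwarz on the event $X_t\notin W_N$, whose probability is exponentially small by (3). ∎

If $\nu$ is carried by $E$ and $|\xi-\hat\nu|\le\varepsilon$ on $[n,n+\deg P]$, then
$$|P(S)\xi(n)|\le\|\nu\|\sup_{\phi\in E}|P(e^{-i\phi})|+\varepsilon\|P\|_1.\tag{5}$$
We shall apply this to classical polynomials of Chebyshev type.

**Lemma 6.** *Given $\theta\in\mathbb T$, $\beta\in(0,1)$ and $d\ge1$, there is a monic polynomial $P$ of degree $d$ with*
$$|P(e^{-i\phi})|\le2e^{-d\beta^2/8}\quad(|\phi-\theta|\ge\beta),\qquad\|P\|_1\le2(d+1)e^{d\beta/2}.$$

*Proof.* By rotation, assume $\theta=0$. Let $\kappa=\cos(\beta/2)\le e^{-\beta^2/8}$, let $T_d$ be the Chebyshev polynomial, and put
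$$P(z)=2\kappa^dz^{d/2}\,T_d\Big(\frac{z^{1/2}+z^{-1/2}}{2\kappa}\Big).$$
This is a monic polynomial in $z$, and $|P(e^{-i\phi})|\le2\kappa^d$ for $|\phi|\ge\beta$. On the whole circle,
$$|P|\le2\kappa^dT_d(1/\kappa)\le2(1+\sin(\beta/2))^d\le 2e^{d\beta/2}.$$
This bounds each coefficient. ∎

### 2.2. The criterion

We use the compactness theorem for subharmonic functions [H, Theorem 4.1.9], as in [BNS]. A sequence $v_j$ of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$. Along such a subsequence, $\limsup\sup_Uv_j\le\sup_Uv$ for every compact $U$.

If $\xi$ is an $L$-sequence, this gives $\max_{|z|=t}|F|\le e^{t+o(t)}$. Cauchy's estimate on $|z|=n$ then shows that $\xi$ is subexponential.

Now let $\xi$ be subexponential, so that $|F(z)|\le e^{|z|+o(|z|)}$. We claim that $\xi$ is not an $L$-sequence if and only if, for some $\theta$, $\delta$, $c>0$ and an unbounded set of $N$,
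$$|F(te^{i\phi})|\le e^{t-cN}\qquad(t\in W_N,\ |\phi-\theta|<\delta).\tag{D}$$
Clearly (D) prevents the required convergence. Conversely, suppose that convergence fails. Then along some $t_j\to\infty$ the functions $t_j^{-1}\log|F(t_jz)|$ tend either to $-\infty$, which gives (D), or to a subharmonic function $v\le|z|$ different from $|z|$. In the second case, upper semicontinuity gives a closed disc $U\not\ni0$ with $\sup_Uv<\inf_U|z|$, and (D) follows.

If (D) holds, Lemma 4 with $[a,b]=W_N$ and $h=\delta N/3$ produces a local gap. Conversely, given a local gap, write
$$F_\xi(z)=\int\exp(ze^{-i\psi})\,d\nu_N(\psi)+F_{\xi-\hat\nu_N}(z).$$
For $|\arg z-\theta|<\delta/2$, the integral has modulus at most $e^{|z|\cos(\delta/2)+o(N)}$. Lemma 5 bounds the other term on the middle third of $W_N$. This gives (D) and proves the criterion.

### 2.3. Cases (i) and (ii)

(i) A Wiener sequence satisfies $\sum_{n<x}|\xi(n)|^2=Cx+o(x)$, so $\xi(n)=o(\sqrt n)$. Suppose that (D) holds, and take $[a,b]=W_N$ in (4). Then
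$$\|\xi w-\xi1_{W_N}\|_{\ell^2}^2=o(N).$$
Indeed, the indices within $N^{2/3}$ of an endpoint contribute $o(N)$, and the others contribute $o(1)$ by (3).

Comparing Fourier coefficients, we see that $N^{-1}|G|^2d\phi/2\pi$ converges weakly to $\delta$ times the reflected spectral measure. But $G\to0$ uniformly on $\{|\phi-\theta|<\delta\}$. So the spectral measure does not have full support.

(ii) By Borel–Cantelli, $\xi$ is almost surely subexponential. Put
$$q_n=\sup_{z\in\mathbb C}\mathbb P\big(|\xi(n)-z|<\varepsilon\mid\xi(n-1),\xi(n-2),\dots\big)\in(0,1].$$
By hypothesis we can fix $\varepsilon>0$ with $\mathbb Eq_0<1$.

A local gap can be taken with $\theta$ and $\delta$ rational. Choose a positive rational $\tau<\min(c,\delta/2)$, and take $P$ from Lemma 6 with $\beta=\delta$ and $d=\lfloor\tau N\rfloor$. By (5), the following event $A_N$ then occurs for infinitely many $N$:
$$|P(S)\xi(n-d)|<\varepsilon\quad\text{for all }n\in W_N':=[(1+\delta/2)N,(1+\delta)N].$$
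It suffices to exclude this almost surely for each fixed triple $(\theta,\delta,\tau)$.

Since $P$ is monic, the $n$th condition has probability at most $q_n\le e^{-(1-q_n)}$ given the past. Successive conditioning gives
$$\mathbb E\Big[1_{A_N}\exp\sum_{n\in W_N'}(1-q_n)\Big]\le1.$$
By Markov's inequality and Borel–Cantelli, the quantity in brackets is almost surely at most $N^2$ for large $N$. By Birkhoff's theorem, the sum grows linearly in $N$. Hence only finitely many $A_N$ occur. ∎

## 3. Proof of Theorem 2

Parts (a) and (b) are local analogues of the theorems of Szegő [Sz] and Pólya–Carlson on natural boundaries. We use Szegő's idea that a small monic polynomial predicts the next coefficient. Analogues for stationary processes appear in [BNS, Theorem 6] and [BSW].

### The "if" parts

Let $\xi$ be subexponential, with $(S^q-1)^{k_N}\xi=0$ on $W_N$ and $k_N=o(N)$. This covers the "if" parts of (a), (b) and (c).

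Let $\omega_1,\dots,\omega_m$ be the roots of $(z^q-1)^{k_N}$, with multiplicity, so that $m=o(N)$. Put $F_0=F$ and $F_l=F_{l-1}'-\omega_lF_{l-1}$. Then $F_l$ corresponds to the sequence $\prod_{j\le l}(S-\omega_j)\xi$.

Let $[a,b]$ be the middle third of $W_N$. For $a\le|z|\le b$, Lemma 5 gives $|F_l(z)|\le e^{|z|+o(N)}$ uniformly in $l$, and $|F_m(z)|\le e^{|z|-c'N}$.

Fix $\eta\in(0,c')$ with $\cos(\pi/(2q))\le1-2\eta$. For $|\phi-\pi/q|\le\pi/(2q)$ we then have $\operatorname{Re}(\omega_le^{i\phi})\le1-2\eta$. For such $\phi$, put
$$B_l=\max_{a\le t\le b}|F_l(te^{i\phi})|\,e^{-t+\eta(t-a)}.$$
Then $B_m\le1$. The formula
$$F_{l-1}(te^{i\phi})=e^{\omega_le^{i\phi}(t-a)}F_{l-1}(ae^{i\phi})+e^{i\phi}\int_a^te^{\omega_le^{i\phi}(t-s)}F_l(se^{i\phi})\,ds$$
gives $B_{l-1}\le e^{o(N)}+B_l/\eta$. Hence $B_0\le(m+1)\eta^{-m}e^{o(N)}=e^{o(N)}$, uniformly in $\phi$. This gives (D) on the right half of $[a,b]$.

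### The "only if" part of (a)

Assume (D), and take $[a,b]=W_N$ in (4). Let $\Delta>0$ be a lower bound for the distances between distinct values of $\xi$. Choose a smooth function $\chi$ on $\mathbb T$ that equals $0$ for $|\phi-\theta|\le\delta/2$ and $1$ for $|\phi-\theta|\ge\delta$. By Lemma 6, choose a monic $P_0$ with $|P_0(e^{-i\phi})|\le1/2$ for $|\phi-\theta|\ge\delta/2$.

Put $P=P_0^k$ and $g(\phi)=\chi(\phi)P(e^{-i\phi})$. Then $\sum_n|\hat g(n)|\ll\|g\|_{C^1}\ll k2^{-k}$. Fix $k$ so that $\|\xi\|_\infty\sum_n|\hat g(n)|<\Delta/4$, and let $d=\deg P$.

Since $G\to0$ uniformly where $\chi\ne1$, we have, uniformly in $n$,
$$P(S)(\xi w)(n)=\int G(\phi)g(\phi)e^{-in\phi}\frac{d\phi}{2\pi}+o(1).$$
The integral is the convolution of $\xi w$ with $\hat g$, so its modulus is at most $\Delta/4$. On the middle third of $W_N$ we have $w=1-o(1)$. Thus $|P(S)\xi(n)|<\Delta/2$ whenever $[n,n+d]$ lies in that interval.

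As $P$ is monic, two equal blocks of $d$ consecutive values in this interval are followed by equal values. The number $m$ of possible blocks does not depend on $N$. After discarding the first $m$ terms, $\xi$ therefore has period $q=m!$ on the interval.

### The "only if" part of (b)

Since $\xi$ is real, (D) holds near both $\theta$ and $-\theta$. By Lemma 4, we may take the measures $\nu_N$ in the local gap to be carried by
$$E=\{\phi:|\phi-\theta|\ge\delta,\ |\phi+\theta|\ge\delta\}.$$
We identify $E$ with a subset of the unit circle.

*Step 1. There is a monic $Q\in\mathbb Z[z]$ with $|Q|\le3/4$ on $E$.* This is classical (see [FS]); we recall the argument. Multiplying a polynomial from Lemma 6 by its conjugate gives a real monic $P$, of degree $d$ say, with $|P|\le1/2$ on $E$. Fix $j_0$ with $d\,2^{1-j_0}\le1/4$.

For $m>j_0$, subtract from $P^m$ multiples $c_{ij}z^iP^j$, where $0\le i<d$, $j_0\le j<m$ and $c_{ij}\in[0,1)$. Working in order of decreasing degree, we can make all coefficients of degree at least $j_0d$ integers. The resulting polynomial has modulus at most $1/4$ on $E$. For two distinct values of $m$, the remaining coefficients agree modulo $1$ to within $1/(4j_0d)$. Rounding the coefficients of the difference gives $Q$.

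*Step 2. A recurrence.* Choose $k=o(N)$, $k\ge1$, with $(3/4)^k\|\nu_N\|\le1/2$. By (5), the integer $Q^k(S)\xi(n)$ vanishes whenever $[n,n+k\deg Q]\subset W_N$. So $\xi$ agrees on $W_N$ with an integer sequence $(u(n))_{n\ge N}$ annihilated by $Q^k(S)$.

Let $A$ be the monic polynomial of least degree with $A(S)u=0$. It has rational coefficients and divides $Q^k$, so $A\in\mathbb Z[z]$.

*Step 3. The roots of $A$.* For a root $\alpha$ of $A$, put $A_\alpha(z)=A(z)/(z-\alpha)$ and $v_\alpha=A_\alpha(S)u$. Then
$$v_\alpha(n)=\alpha^{n-N}v_\alpha(N),$$
and $v_\alpha(N)\ne0$ by minimality. Since $\|A_\alpha\|_1\le e^{O(k)}$, we have $|v_\alpha|\le e^{o(N)}$ on the left half of $W_N$.

The number $v_\alpha(N)$ is an algebraic integer of degree at most $\deg Q$, and its conjugates have the form $v_{\alpha'}(N)$. Its norm is a nonzero integer, so $|v_\alpha(N)|\ge e^{-o(N)}$. Consequently $|\alpha|\le1+o(1)$.

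The roots of $Q$ form a fixed finite set. So for large $N$, all roots of $A$ lie in the closed unit disc. By Kronecker's theorem, they are $0$ or roots of unity. Hence $A$ divides $z^l(z^q-1)^l$, where $l=k\deg Q=o(N)$ and $q$ depends only on $Q$. Thus $(S^q-1)^l\xi=0$ on the middle third of $W_N$.

### The "only if" part of (c)

By (a), for infinitely many $N$ the function $\xi$ agrees on $W_N$ with one fixed $q$-periodic function $g$. If $g=0$, we are done.

Otherwise fix an integer $a>q/\delta$. Since $(a+q)/a<1+\delta$, for large $N$ there is $n\equiv1\pmod{(a+q)!}$ with $an$ and $(a+q)n$ in $W_N$. Then
$$\xi(b)\xi(n)=g(bn)=g(b)\qquad(a\le b\le a+q).$$
Some $g(b)$ is nonzero, so $\xi(n)\ne0$. It follows that $\xi(a+q)=\xi(a)$. Thus $\xi$ is eventually periodic. ∎

## 4. Proof of Theorem 3

### 4.1. Reduction to an inequality for the coefficients

In this section $|\xi|\le1$, and $\rho$ is one of the scales in Theorem 3. For a constant $B\ge2$, put
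$$H=B\rho(R),\qquad\beta=H/R.$$
Call an integer $R$ *bad* if there is $\theta$ such that
$$|P(S)\xi(n)|\le R\max_{|\phi-\theta|\ge\beta}|P(e^{-i\phi})|+\|P\|_1e^{-H^2/(4R)}\tag{6}$$
for all polynomials $P$ and all $n$ with $[n,n+\deg P]\subset[R-H,R+H]$.

**Lemma 7.** *If only finitely many $R$ are bad, then the zeros are equidistributed at scale $\rho$.*

*Proof.* Suppose that $|F(te^{i\phi})|\le e^{t-H^2/R}$ for $|t-R|\le2H$ and $|\phi-\theta|<\beta$. Lemma 4 with $h=H$ gives a measure with $\|\nu\|\le4H\le R$. On $[R-H,R+H]$ it satisfies
$$|\xi-\hat\nu|\le4He^{-H^2/R}+2e^{-H^2/(2R+4H)}\le e^{-H^2/(4R)}$$
for large $R$, because $H^2/R\ge4\log R$ and $H=o(R)$. By (5), $R$ is bad.

The rest follows the subharmonic argument of [BBS2, Proposition 1]. Put $V(z)=\log|F(z)|-|z|\le0$. For large $z$, take $R=\lfloor|z|\rfloor$. Since $R$ is not bad, there is a point $\zeta$ with $|\zeta-z|\le3H+1$ and $V(\zeta)\ge-H^2/R$.

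On the disc $D(\zeta,5H)$, the mean of $\log|F|$ is at least $\log|F(\zeta)|$, and the mean of $|\cdot|$ is $|\zeta|+O(H^2/R)$. So the mean of $|V|$ there is $O(H^2/R)$. In particular,
$$\int_{D(z,\rho(|z|))}|V|\ll\frac{\rho(|z|)^4}{|z|}.\tag{7}$$

Now let $\Omega\subset\{R\le|z|\le2R\}$, $\rho=\rho(R)$, and $U_t=\{z:\operatorname{dist}(z,\partial\Omega)\le t\}$. Mollification gives smooth functions $0\le\chi_-\le1_\Omega\le\chi_+\le1$ that equal $1_\Omega$ outside $U_{\rho/2}$ and satisfy $|\Delta\chi_\pm|\ll\rho^{-2}$. Since $\Delta V=2\pi(n_F-\gamma)$, Fubini's theorem and (7) give
$$\Big|\int\chi_\pm\,d(n_F-\gamma)\Big|\ll\rho^{-2}\int_{U_{\rho/2}}|V|\ll\rho^{-4}\int_{z\in U_\rho}\int_{D(z,\rho/2)}|V|\ll\frac{\operatorname{area}U_\rho}R.$$
Also $\gamma(U_\rho)\ll R^{-1}\operatorname{area}U_\rho$. This proves (2). ∎

In each case below we assume that $R$ is large and bad.

### 4.2. Cases (a) and (b)

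For integer sequences, the approximate relation (6) forces a short exact recurrence.

**Lemma 8.** *Let $\xi$ take values in $\{0,\pm1\}$, let $H\ge R^{2/3}\log R$, and let $R$ be large and bad. Then $\xi$ agrees on $W=[R-H/2,R+H/2]$ with a sequence $u\colon\mathbb Z\to\mathbb Z$ satisfying $A(S)u=0$. Here $A$ has coefficients in $\{0,\pm1\}$, $A(0)\neq0$, and $\deg A<M$ for an integer*
$$M\le50(R/H)^2\log^2R=o(H).$$

*Proof.* Take $P$ from Lemma 6 with $d=\lceil24\beta^{-2}\log R\rceil$. Then $|P(e^{-i\phi})|\le2R^{-3}$ for $|\phi-\theta|\ge\beta$, and
$$\log\|P\|_1\ll\frac{R\log R}H=o(H^2/R).$$
So (6) gives $|P(S)\xi(n)|\le3R^{-2}$ whenever $[n,n+d]\subset[R-H,R+H]$.

We now use the pigeonhole argument of Siegel's lemma. Put $M=\lceil2d\log R\rceil$ and $n_0=\lceil R-H\rceil$. There are $2^M$ polynomials $A$ of degree less than $M$ with coefficients in $\{0,1\}$. They produce at most $(2M+1)^d\le R^d<2^M$ vectors $(A(S)\xi(n_0+j))_{0\le j<d}$. Taking a difference, we get $A\ne0$, with coefficients in $\{0,\pm1\}$, such that $\eta=A(S)\xi$ vanishes at $n_0,\dots,n_0+d-1$.

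The sequence $\eta$ is integer valued, and
$$|P(S)\eta(n)|\le3MR^{-2}<1\qquad(n_0\le n\le R+H-M-d).$$
Since $P$ is monic, induction gives $\eta=0$ on $[n_0,R+H-M]$.

Divide $A$ by a power of $z$ so that $A(0)\ne0$. The recurrence $A(S)\xi=0$ still holds on $W$. Both extreme coefficients of $A$ are $\pm1$, so $\xi|_W$ extends to an integer solution on $\mathbb Z$. ∎

Write
$$u(n)=\sum_{\alpha\in Z}c_\alpha(n)\alpha^n,$$
where $Z\subset\mathbb C\setminus\{0\}$, the $c_\alpha$ are nonzero polynomials, and $\sum(1+\deg c_\alpha)\le M$. Call this last sum the *order* of $u$. A sequence of order at most $M$ that vanishes at $M$ consecutive integers vanishes identically. For each $a\ge1$, the sequence $n\mapsto u(an)$ also has order at most $M$.

**Proof of (a).** Take $B=2$, so that $H/M\gg\log^4R$. For each prime $p\le(\log R)^{3/2}$, the interval $W$ contains at least $M$ multiples of $p^2$, and $\xi$ vanishes at all of them. Hence $u(p^2n)=0$ for all $n\in\mathbb Z$. By linear independence of exponential polynomials, $Z$ has the following property:

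$(*_p)$ for every $\alpha\in Z$ there is $\alpha'\in Z\setminus\{\alpha\}$ with $(\alpha'/\alpha)^{p^2}=1$.

A nonempty set with this property for $j$ distinct primes $p_1,\dots,p_j$ has at least $2^j$ elements. To see this, partition it into classes modulo the roots of unity of order dividing $(p_1\cdots p_{j-1})^2$. Each class has the property for $p_1,\dots,p_{j-1}$, and $(*_{p_j})$ forces at least two classes. The claim follows by induction.

For large $R$, the number of primes up to $(\log R)^{3/2}$ exceeds $\log_2M$. Since $|Z|\le M$, the set $Z$ is empty. So $\xi=0$ on $W$, contrary to the assumption on its support.

That assumption holds for $\mu$ and $\mu^2$, since there are $6x/\pi^2+O(\sqrt x)$ squarefree integers up to $x$. It holds for the primes by Ingham's bound $O(x^{5/8+\varepsilon})$ for prime gaps [I]. ∎

*Sharpness for the general class.* Let $n_j=j^3+O(j^{3/2})$ be the least squarefree integer that is at least $j^3$, and let $\xi$ be the indicator of $\{n_j\}$. For $\big||z|-n_j\big|\le j^2$, Stirling's formula shows that the term of index $n_j$ has modulus at least $e^{|z|-(1/2+o(1))j}$. By (3), the other terms total at most $e^{|z|-(2-o(1))j}$. So this annulus has no zeros, and the error in (1) is not $o(r^{2/3})$.

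**Proof of (b).** Fix a prime $p$ with $\xi(p)=-1$, and put $a_0=\lceil4R/H\rceil$. Since $\xi(pa_0)=-\xi(a_0)$, there is $a\in[a_0,pa_0)$ with $\xi(a+1)=-\xi(a)$.

If $R-H/2\le an\le R$, then $n\le H/4$, so both $an$ and $(a+1)n$ lie in $W$. By complete multiplicativity,
$$u(an)+u((a+1)n)=0.\tag{8}$$
The number of these consecutive integers $n$ is at least
$$\frac H{2a}-1\ge\frac{B^2}{10p}\sqrt R\log R-1.$$
On the other hand, $2M\le100B^{-2}\sqrt R\log R$. Choose $B$ large in terms of $p$. The left side of (8) has order at most $2M$, so (8) holds for all $n\in\mathbb Z$. Taking $n=0$ gives $u(0)=0$.

However, $u$ is odd on $W$. Reducing $A(S)u=0$ modulo $2$ inside $W$ shows that $A(1)$ is even. Thus $u-1$ satisfies the recurrence modulo $2$, and it vanishes modulo $2$ on $W$. The extreme coefficients of $A$ are odd, so $u$ is odd on all of $\mathbb Z$. This contradicts $u(0)=0$. ∎

### 4.3. Cases (c), (d) and (e)

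Take $B=100$ and $s=\lceil2\rho(R)^2/R\rceil$. Let $h$ be the power of $2$ with $16\pi/\beta\le h<32\pi/\beta$. Then $hs\le96\pi H/B^2\le H/30$.

Choose an odd multiple $\theta'$ of $2\pi/h$ with $|\theta'-\theta|\le2\pi/h\le\beta/2$, and put
$$K(z)=\sum_jK_jz^j=\Big(\frac1h\sum_{j=0}^{h-1}(e^{i\theta'}z)^j\Big)^s.$$
Then $\deg K<hs$ and $\|K\|_1=K(e^{-i\theta'})=1$. For $|\phi-\theta|\ge\beta$ we have $|K(e^{-i\phi})|\le(2\pi/(h\beta))^s\le8^{-s}$. So (6) gives
$$|K(S)\xi(n)|\le\varepsilon:=2R\,8^{-s}\le R^{-3}\quad\text{if }[n,n+\deg K]\subset[R-H,R+H].\tag{9}$$

**Proof of (c).** Here $\xi(0)=1$, $\xi(2n)=\xi(n)$ and $\xi(2n+1)=(-1)^n\xi(n)$. For a dyadic interval $J=[m2^k,(m+1)2^k)$, put $\xi_J(\phi)=\sum_{n\in J}\xi(n)e^{in\phi}$. Up to a unimodular factor, this is one of the two Rudin–Shapiro polynomials, according to the parity of $m$. Hence adjacent dyadic intervals of equal length satisfy the classical identity
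$$|\xi_J|^2+|\xi_{J'}|^2=2|J|.\tag{10}$$

Let $L$ be the power of $2$ with $hs\le L<2hs$. Since $24L<2H$, there are adjacent dyadic intervals $J,J'$ of length $8L$ in $[R-H,R+H]$. By Parseval and (10),
$$\|K(S)(\xi1_J)\|_{\ell^2(\mathbb Z)}^2+\|K(S)(\xi1_{J'})\|_{\ell^2(\mathbb Z)}^2=16L\|K\|_2^2.$$

If $[n,n+\deg K]\subset J$, then $|K(S)(\xi1_J)(n)|\le\varepsilon$ by (9). Otherwise this value equals $K(S)(\xi1_{J_0})(n)$, where $J_0$ is the first or the last dyadic subinterval of $J$ of length $L$. The same holds for $J'$. By Parseval and (10), each of these four end intervals contributes at most $2L\|K\|_2^2$. Therefore
$$16L\|K\|_2^2\le16L\varepsilon^2+8L\|K\|_2^2.$$
This is impossible, because $\|K\|_2^2\ge\|K\|_1^2/L=1/L$. ∎

**Proof of (d).** The numbers $|K_j|$ form the distribution of a sum of $s$ independent uniform variables on $\{0,\dots,h-1\}$. This distribution is symmetric and unimodal, with variance $s(h^2-1)/12\asymp R$. So $\{j:|K_j|\ge R^{-2}\}$ is an interval centred at the mean. If it has $y$ elements, then the variance is at most $y^2+(hs)^3R^{-2}\le y^2+1$. Hence $\sqrt R\ll y\le H$.

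*Claim.* Any set $J$ of $y$ consecutive integers in $[R-H,R+H]$ contains at least $y/50$ squarefree integers with a prime factor greater than $2H$.

First we bound the number of non-squarefree integers in $J$. Squares of primes $p\le R^{1/3}$ account for at most $y\sum_pp^{-2}+R^{1/3}$ of them. If $mp^2\in J$ with $p>R^{1/3}$, then $m\le2R^{1/3}$, and each $m$ allows $O(1+y/\sqrt R)$ values of $p$. Since $\sum_pp^{-2}<0.453$, at most $0.46y$ elements of $J$ are not squarefree.

Next we use Chebyshev's argument. The primes up to $2H$ contribute to $\sum_{n\in J}\log n\sim y\log R$ at most
$$y\sum_{p\le2H}\frac{\log p}{p-1}+\pi(2H)\log(2R)=\big(\tfrac12+o(1)\big)y\log R.$$
So at least $(\frac12-o(1))y$ elements of $J$ have a larger prime factor. The claim follows.

Each prime $p>2H$ divides at most one integer in $[R-H,R+H]$. Each integer there has at most one such prime factor, counted with multiplicity. Multiply the $Y_p$ with $p>2H$ by independent random signs, which does not change the law of $\xi$, and condition on the original $Y_p$.

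For fixed $\theta'$, take nine sums in (9) with disjoint ranges. They are conditionally independent. By the claim, each contains $\gg\sqrt R$ independent signs whose coefficients have modulus at least $R^{-2}$.

The Littlewood–Offord–Erdős inequality [E] states that a sum of $m$ independent signs, with complex coefficients of modulus at least $r$, lies in a given disc of radius $r$ with probability $O(m^{-1/2})$. So all nine inequalities hold with probability $O(R^{-9/4})$. There are at most $R$ choices of $\theta'$. Thus $R$ is bad with probability $O(R^{-5/4})$, and Borel–Cantelli completes the proof. ∎

**Proof of (e).** Here $\xi(n)=(-1)^{\text{sum of the binary digits of }n}$. For every power $D$ of $2$,
$$\xi(mD+j)=\xi(m)\xi(j)\qquad(0\le j<D).\tag{11}$$
Write $h=2^k$. Since $h\le\sqrt R$ and $s\ge2\log^2R$, we have $k^2\le s/3$.

The sequence $f=K(S)(\xi1_{[0,h)})$ on $\mathbb Z$ is supported in $(-hs,h)$. Since $\theta'$ is an odd multiple of $2\pi/h$,
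$$\Big|\sum_nf(n)e^{in\theta'}\Big|=\prod_{j=0}^{k-1}|1-e^{i2^j\theta'}|\ge h^{-k}\ge2^{-s/3}.$$
So there is an integer $t\in[0,h)$ for which the numbers $c_l=f(t-lh)$, $0\le l\le s$, satisfy
$$\max_l|c_l|\ge\frac{2^{-s/3}}{h(s+1)}\ge2^{-s}.\tag{12}$$

By (11),
$$K(S)\xi(mh+t)=\sum_{l=0}^sc_l\,\xi(m+l).$$
By (9), this sum has modulus at most $\varepsilon$ for at least $58s$ consecutive values of $m$. Let $D$ be the power of $2$ with $s<D\le2s$. These values of $m$ include an interval $[4vD,(4v+4)D)$ with $v$ an integer. Put
$$\eta(j)=\tfrac12\xi(v)\big(\xi(4vD+j)+\xi((4v+1)D+j)\big).$$
Then $|\eta|\le1$. Since $\xi(4v)=\xi(v)$ and $\xi(4v+1)=\xi(4v+2)=-\xi(v)$, formula (11) gives $\eta(j)=0$ for $0\le j<D$ and $\eta(D)=-1$.

We also have $|\sum_lc_l\eta(j+l)|\le\varepsilon$ for $0\le j\le D$. Taking $j=D-l_0$ gives
$$|c_{l_0}|\le\varepsilon+\sum_{l>l_0}|c_l|\qquad(0\le l_0\le s).$$
By downward induction, $|c_l|\le2^{s-l}\varepsilon\le2R\,4^{-s}$. This contradicts (12) for large $R$. ∎
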